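# Mott transition in a cavity-boson system: The asymptotically exact phase boundary at large filling

Claude

*Autonomous unpublished manuscript*

## Abstract

Bosons that self-organize in an optical cavity pass from a superfluid to a Mott insulator as the pump is increased. The boundary has so far been estimated from small clusters or approximate lattice models. We determine it for the two-dimensional multiband Hamiltonian in the thermodynamic limit, exactly to leading order in the number $\nu$ of atoms per well. It lies at $E_p=E_{\rm rec}(2\ln\nu/S)^2$, where $S$ is the tunneling action between the Thomas-Fermi clouds of two wells. We prove that the condensate fraction tends to one below this pump strength and that a charge gap is open above it. The result includes the self-consistent cavity field and anisotropic lattices. It also shows that the Wannier-based criterion fails at leading order once the repulsion fills a finite part of each well.

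## 1 Introduction

Ultracold atoms in an optical cavity can create the lattice in which they move. Above a threshold pump strength they scatter light collectively and form a checkerboard [2]. At stronger pumping, the competition between tunneling and repulsion [3] turns this self-organized superfluid (SSF) into a self-organized Mott insulator (SMI) [4].

Lin et al. [1] compared the measured SSF–SMI boundary with a many-body simulation. They obtained the lattice from mean-field theory, solved a cluster of four wells with $\nu=25$ atoms each, and located the transition by the broadening of the central momentum peak. They also found that a Bose-Hubbard model built from noninteracting Wannier functions puts the boundary at a much weaker pump. Other studies of the cavity system use lattice models [5] or one dimension [6]. Ref. [6] estimated from Gaussian orbitals that the critical pump amplitude grows logarithmically with the atom number. In static lattices, interaction broadening has been treated approximately [7] and, at small filling, by continuous-space Monte Carlo simulations [8].

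Rigorous results cover different settings. Both phases are known for half-filled hard-core bosons in a staggered potential [9]. Continuum bosons at large filling have been analyzed in a double well [10], and the Bose-Hubbard energy at large coordination number [11]. Condensation in the thermodynamic limit was recently proved for the dilute three-dimensional gas without a lattice [12]. None of these works locates the transition of a multiband system.

In this work, we prove that at large filling the SSF–SMI boundary of the infinite system is

$$\frac{E_p}{E_{\rm rec}}=\left(\frac{2\ln\nu}{S}\right)^2[1+o(1)],\tag{1}$$

with $S$ defined in Eq. (6). We use neither a finite cluster nor a projection onto one band, and we establish the phase on each side of the same line.

Two earlier ideas are essential. For the superfluid we average over unpredictable paths [13] and bound a second moment. This strategy was developed for classical models in Ref. [14] and for bosons in Ref. [12]. To reach two dimensions, we insert a worldline that wanders through space and imaginary time. For the insulator we use a Simon–Lieb inequality [15]. Its switching proof for dimers appears in Ref. [16], and we transfer it to soft-core bosons in the spirit of Ref. [17].

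Sec. 2 defines the system and the limit, and Sec. 3 develops the method. Sec. 4 proves the result and compares it with the Wannier approach. We conclude in Sec. 5. Technical proofs are given in the appendices.

## 2 Setup and criterion for the transition

### 2.1 Cavity-BEC system

We consider one two-dimensional slice of the system of Ref. [1], without the harmonic trap. As there, the cavity field is a coherent amplitude and the atoms occupy the ground state of the resulting potential. Lengths are in units of $1/k_c$ and energies in units of $E_{\rm rec}$. We write $s=E_p/E_{\rm rec}$ and $g=2m_{\rm Rb}g_{\rm 2D}/\hbar^2$.

Inserting the stationary cavity field into the optical potential gives, up to a constant, $sv$ with

$$v=\sin^2y+a_1\sin^2x+2a_2(1-\cos x\cos y),\qquad a_1=\frac{\Omega^2\theta^2}{\tilde\Delta^2+\kappa^2},\quad a_2=\frac{\Omega\theta|\tilde\Delta|}{\tilde\Delta^2+\kappa^2}.\tag{2}$$

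Here $\Omega=N_{\rm 3D}|U_0|$ is the collective light shift, $\kappa$ is the cavity decay rate, and $\tilde\Delta=\Delta_{\rm eff}+\Omega(B-\frac12)$. The parameters $\theta$ and $B$ are the atomic averages of $\cos x\cos y$ and $\cos^2x$. We take $\Delta_{\rm eff}<-\Omega/2$ and $\theta>0$, so that $0<a_2^2\le a_1$. Until Sec. 4.2, $a_1$ and $a_2$ are treated as given.

The zeros of $v$ form the lattice $\Gamma$ generated by $(\pi,\pm\pi)$. The other possible critical values are $4a_2$, $(1+a_2)^2$, $(a_1+a_2)^2/a_1$ and $1+a_1+2a_2$, all of which are at least $4a_2$. Moreover, $v\ge4a_2$ on the boundary $|x|+|y|=\pi$ of the unit cell.

A contact interaction in two dimensions needs a short-distance cutoff. We use a fine grid of spacing $h$, with $\pi/h$ an integer:

$$H=\sum_u\Big[b_u^\dagger\big((-\nabla_h^2+sv)b\big)_u+\frac U2n_u(n_u-1)\Big],\qquad(-\nabla_h^2f)_u=t\sum_{w\sim u}(f_u-f_w),\tag{3}$$

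where $t=h^{-2}$ and $U=g/h^2$. These are parameters of the grid, not of the wells. The model has $M=2\pi^2/h^2$ bands, and the result will not depend on $h$.

We place $N=\nu L^2$ atoms, with integer $\nu$, on a torus of $L\times L$ cells. The ground state $\Psi$ is unique, positive in the occupation basis, and periodic. Its energy is $E(N)$.

### 2.2 Large-filling limit

We consider any sequence of systems with $\nu\to\infty$ along which $(a_1,a_2)$ converges to a limit with $a_2>0$, and

$$\frac{\sqrt s}{\ln\nu}\to\sigma\in(0,\infty),\quad\frac{g\nu}s\to\Lambda\in[0,\infty),\quad h\sqrt s\to0,\quad g\nu,\,h\ge\nu^{-o(1)},\quad\frac{\ln L}{\ln\nu}\to\infty.\tag{4}$$

Fixed $g\nu$ corresponds to $\Lambda=0$. The size $L$ may grow arbitrarily fast, so our statements hold in the thermodynamic limit at every sufficiently large $\nu$ in the sequence.

We write $X\lesssim Y$ for $X\le\nu^{o(1)}Y$, also between quadratic forms. Thus $s,t,M\lesssim1$ and $\nu^{-1}\lesssim U\lesssim\nu^{-1}$.

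The Thomas-Fermi level $m\ge0$ is defined by

$$\int_{\rm cell}(m-v)_+\,dx\,dy=\Lambda.\tag{5}$$

**We assume $m<4a_2$**, so that the secondary minima are empty. Then $\{v\le m\}$ consists of one connected *puddle* in the interior of each cell. The Agmon distance [18] and the tunneling action are

$$d(z,z')=\inf_{\gamma:z\to z'}\int_\gamma\sqrt{(v-m)_+}\,dl,\qquad S=\min_{R\in\Gamma\setminus\{0\}}d(0,R)>0.\tag{6}$$

The minimum is attained at $(\pi,\pi)$, $(2\pi,0)$ or $(0,2\pi)$. To see this, fold a path into $[0,\pi]^2$ using the reflection symmetries of $v$. It either ends at $(\pi,\pi)$, or returns to $0$ after touching a far side of the square. In the second case, reflect its remainder in that side. We can therefore choose a basis $R_1,R_2$ of $\Gamma$ with $d(0,R_1)=S$.

We distinguish the phases by two quantities. One is the charge gap $\Delta_{\rm ch}=E(N+1)+E(N-1)-2E(N)$. The other is the largest eigenvalue $N_0$ of $\langle b_u^\dagger b_w\rangle$, which bounds the height of the central momentum peak.

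## 3 Methodology

### 3.1 Mean-field background

Let $P=\{v\le m+\epsilon\}$, where $\epsilon\to0$ sufficiently slowly along the sequence. An *isolated well* is a connected set $Q$ of grid sites, of bounded diameter, that contains a fixed neighborhood of one puddle and keeps a fixed distance from the others. Operators on $Q$ have Dirichlet boundary conditions.

**Lemma 1.** Let $\varphi>0$ solve $(-\nabla_h^2+sv+U\varphi^2)\varphi=\mu_0\varphi$, either periodically or on an isolated well, with $\sum\varphi_u^2=\nu[1+o(1)]$ per well. Call a maximum point $c$ of $\varphi$ and its translates *centers*.

(a) $\mu_0/s\to m$, and $U\varphi^2/s\to(m-v)_+$ uniformly.

(b) Let $\mu=s[m+o(1)]$ and $C_0\ge0$. If $f\ge0$ satisfies $(-\nabla_h^2+sv-\mu)f\le C_0$ outside $P$, then $f_u\lesssim\nu^{-\sigma d(u,\Gamma)}\max_Pf+C_0$.

(c) Fix $\delta>0$ and a curve of Agmon length $\mathcal S$ between two sites of $P$. Let $\tau_0=T/\sqrt s$, with $T$ a sufficiently large constant. Weight the random walk generated by $\nabla_h^2$ by $\exp[-s\int_0^{\tau_0}(v-m)_+\,d\tau]$. The walks that join the two sites in time $\tau_0$, stay within distance $\delta$ of the curve, and make at most $40t\tau_0$ jumps have total weight at least $\nu^{-\sigma\mathcal S-\delta}$.

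(d) Every site $u$ is joined to a center $c(u)$ by a path of $\nu^{o(1)}$ bonds on which $\varphi\gtrsim\varphi_u$.

The proof is in Appendix A. In particular, $\varphi_c^2\gtrsim\nu$ and $\varphi_u^2\lesssim\nu^{1-2\sigma d(u,\Gamma)}$. Along any path as in (d), the Cauchy–Schwarz inequality gives, for scalars or vectors $r_w$,

$$\varphi_u^2\|r_u-r_{c(u)}\|^2\lesssim\sum_{ww'\in\,\rm path}t\varphi_w\varphi_{w'}\|r_w-r_{w'}\|^2.\tag{7}$$

### 3.2 Decoupling of a single well

For the grand-canonical state at inverse temperature $\beta$, let $G(u,z)=\int_0^\beta\langle b_u(\tau)b_z^\dagger\rangle\,d\tau$. This kernel is symmetric and nonnegative. Let $G_Q$ be the same kernel for an isolated set $Q$, extended by zero. We denote the bonds leaving $Q$ by $\partial Q$.

**Lemma 2.** Consider Eq. (3) with its hopping amplitudes replaced by any values in $[0,t]$. Then $E(N)$ is convex, and for $u\in Q$

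$$G(u,z)\le G_Q(u,z)+t\sum_{(w,w')\in\partial Q}G_Q(u,w)\,G(w',z).\tag{8}$$

**Lemma 3.** For an isolated well, $E_Q(\nu+1)-E_Q(\nu)$ and $E_Q(\nu)-E_Q(\nu-1)$ both equal $s[m+o(1)]$, and their difference is $\gtrsim1/\nu$.

These are proved in Appendices B and C.

### 3.3 Local energy bounds

By convexity we can choose $\mu$ such that $\Psi$ minimizes $H-\mu\hat N$. Let $K\ge0$ be this operator minus its lowest eigenvalue.

Let $\varphi>0$ be the periodic Gross-Pitaevskii minimizer with $\mu_0=\mu+U$. It is nonzero, since otherwise $H-\mu\hat N\ge U\hat N$ and the vacuum would be the only ground state. Put $\tilde b_u=b_u/\varphi_u$. For a set $A$ of sites, define

$$\mathcal E_A=t\sum_{uw\subset A}\varphi_u\varphi_w(\tilde b_u-\tilde b_w)^\dagger(\tilde b_u-\tilde b_w)+\frac U2\sum_{u\in A}\big(n_u-\varphi_u^2+\tfrac12\big)^2.\tag{9}$$

When $A$ is the whole torus, $\mathcal E_A$ equals $K$ up to a constant.

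The coherent state with amplitudes $\varphi_u$ has energy $\frac U2(\varphi_u^2+\frac14)$ per site in Eq. (9). Comparing $\Psi$ with it and using periodicity gives $\sum_{\rm cell}\varphi_u^2=\nu[1+o(1)]$, so Lemma 1 applies. The same comparison shows that

$$\text{every bond or site term of Eq. (9) has expectation }\lesssim1\text{ in }\Psi.\tag{10}$$

We also need bounds that hold in every state.

**Lemma 4.** $\mathcal E_A\le K+\frac U2\sum_{u\in A}(\varphi_u^2+\frac14)+4t\sum_{(u,w)\in\partial A}\varphi_u\varphi_w$.

*Proof.* Let $\Psi'$ be a ground state of $\mathcal E_{A^c}$ on Fock space, and let $r_u=\|\tilde b_u\Psi'\|$. The vector $b_u\Psi'$ cannot have a lower energy than $\Psi'$. Hence

$$0\ge\langle b_u^\dagger[b_u,\mathcal E_{A^c}]\rangle\ge t\sum_{w\sim u,\,w\notin A}\varphi_u\varphi_wr_u(r_u-r_w)+U\varphi_u^4r_u^2(r_u^2-1).$$

At a maximum of $r$ this gives $r\le1$. Now take the trial state that is $\Psi'$ on $A^c$ and coherent on $A$. Each connecting bond costs at most $4t\varphi_u\varphi_w$. Subtracting this upper bound on the ground-state energy from $\mathcal E_{\rm torus}\ge\mathcal E_A+\min\mathcal E_{A^c}$ proves the claim. ∎

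Fix $\xi$ with $(1-\sigma S)_+<\xi<1$ and put $\Xi=\nu^\xi$. Let $A_c$ be the component of $\{\varphi^2\ge\Xi\}$ that contains the center $c$, and let $\bar A_c$ include its neighbors. By Lemma 1(b), $A_c$ lies within Agmon distance $(1-\xi)/2\sigma+o(1)<S/2$ of its well. It is therefore bounded and contains no other center.

The equation for $\varphi$ implies $\varphi_u\le5\varphi_w$ for neighboring sites. Lemma 4 then gives $\mathcal E_{\bar A_c}\lesssim K+\Xi$, and consequently

$$U(n_u-\varphi_u^2+\tfrac12)^2\lesssim K+\Xi,\quad n_u\lesssim K+\nu\quad(u\in\bar A_c),\qquad\frac1{n_c+1}\lesssim\frac{K+\Xi}\nu.\tag{11}$$

The second bound uses $|X|\le\nu+X^2/\nu$. The third follows by separating the case $n_c\le\varphi_c^2/2$.

At the endpoints of $\partial A_c$ we have $\Xi/25\le\varphi_u^2\le25\Xi$. Applying Eq. (7) to a path from $u$ to $c$ through $A_c$ gives

$$n_u\lesssim K+\Xi\qquad(u\text{ an endpoint of a bond in }\partial A_c).\tag{12}$$

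Finally, let $\mathcal B$ be a fixed union of cells. On its boundary $\varphi^2\le\nu^{1-\delta_0}$ for some $\delta_0\in(0,1)$, so $\mathcal E_{\mathcal B}\lesssim K+\nu^{1-\delta_0}$. Using $|X|\le\lambda X^2+1/\lambda$ with $\lambda=\nu^{-1+\delta_0/2}$, we obtain

$$Y:=U\sum_{u\in\mathcal B}|n_u-\varphi_u^2|\lesssim\nu^{-\delta_0/2}(K+1).\tag{13}$$

### 3.4 Insertion of a worldline

Let $V(n)$ be the diagonal of $K$ in the occupation basis. The kernel of $e^{-\tau K}$ is an integral $\int d\omega\,w(\omega)$ over histories $\omega$ of the occupation numbers, with

$$w(\omega)=e^{-\int V}\prod_{\text{jumps }u\to u'}t\sqrt{n_u(n_{u'}+1)}.$$

The measure $d\omega$ sums over sequences of jumps and integrates over their times. Occupations are taken just before each jump.

Let $\Sigma_c|n\rangle=|n+e_c\rangle$ add an atom at $c$. For two centers we study

$$\mathcal C(c,c')=\langle\Sigma_{c'}\Psi|e^{-\tau K}|\Sigma_c\Psi\rangle.$$

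Let $\eta$ be a random one-particle path from $c$ to $c'$ with density $p(\eta)$. For a history $\omega'$ of $N+1$ atoms, set

$$F(\omega')=\sum_{\eta\subset\omega'}p(\eta)\,w(\omega'-\eta).$$

Here $\eta\subset\omega'$ means that the jumps of $\eta$ occur in $\omega'$ and that $\omega'-\eta$ has nonnegative occupations. For any function $f$,

$$\int d\omega'\,Ff=\int d\eta\,p(\eta)\int d\omega\,w(\omega)f(\omega+\eta).\tag{14}$$

With the boundary weight $\psi=\Psi(n'(0)-e_c)\,\Psi(n'(\tau)-e_{c'})$, we have $\int\psi F=1$ and $\int\psi w=\mathcal C$. The Cauchy–Schwarz inequality gives $\mathcal C^{-1}\le\int\psi F^2/w$.

We divide time into slots of length $\tau_0$. A *route* specifies, for each slot, whether $\eta$ waits at a center or crosses to another center. Given the route, the slots are independent. For two slot prescriptions with functions $F_1$ and $F_2$, let $\mathcal M$ be the matrix with kernel $\int d\omega'\,F_1F_2/w$, integrated over one slot with given initial and final occupations. Expanding $F^2$ gives

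$$\mathcal C(c,c')^{-1}\le\mathbb E\prod_{\rm slots}\|\mathcal M\|,\tag{15}$$

where the expectation is over two independent routes.

**Lemma 5.** For small $\delta>0$, there are $\tau_0=T/\sqrt s$ and laws of bounded range for crossings by $\pm R_1$ and $\pm R_2$ such that:

(a) $\|\mathcal M\|\le1$ if the two paths have disjoint ranges.

(b) $\|\mathcal M\|\le\exp(\nu^{-1+o(1)})$ if at least one path waits.

(c) $\|\mathcal M\|\le\mathcal A_i$ if both cross by $\pm R_i$. Here $\mathcal A_1=\nu^{|\sigma S-1|+5\delta}$ and $\mathcal A_2=\nu^{C_2}$, with $C_2$ a constant.

For $\sigma S>1$, these bounds reflect the charging energy $\nu^{-1}$ and the inverse of the Josephson energy $\nu^{1-\sigma S}$. It remains to find routes that rarely meet.

**Lemma 6.** Fix $r_0$. Let $\rho\ge2$ be an integer, $N_1=2\rho L$ and $N_2=2L$. For any integers $0\le y_i<L$ there are random paths $Y_i(k)$, $0\le k\le N_i$, from $0$ to $y_i$, with increments in $\{0,\pm1\}$ and the following property. For two independent copies, let $I$ count the $k<N_1$ at which

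$$|Y_1(k)-Y_1'(k)|\le r_0\quad\text{and}\quad|Y_2(\lfloor k/\rho\rfloor)-Y_2'(\lfloor k/\rho\rfloor)|\le r_0\pmod L.$$

Then, for $\lambda\ge0$,

$$\mathbb E\,e^{\lambda I}\le\sum_{j\ge0}[(e^\lambda-1)\Upsilon]^j,\qquad\Upsilon=C\ln^3\rho+C\rho\ln^3(\rho L)/L.$$

These are proved in Appendices D and E.

## 4 Results

### 4.1 The Mott transition

**Theorem.** Assume Eq. (4) and $m<4a_2$.

(i) If $\sigma S<2$, the ground state is completely condensed: $N_0/N\to1$, and $\Delta_{\rm ch}\lesssim1/N$.

(ii) If $\sigma S>2$, it is a Mott insulator: $\Delta_{\rm ch}\gtrsim1/\nu$ and $N_0\lesssim\nu$, uniformly in $L$.

*Proof.* We first relate the two criteria. Choose $\mu$ so that $K\ge\Delta_{\rm ch}/2$ in both sectors $N\pm1$. For any normalized orbital $f$,

$$\tfrac12\Delta_{\rm ch}\langle b_f^\dagger b_f\rangle\le\langle[b_f,[K,b_f^\dagger]]\rangle=\big\langle f,(-\nabla_h^2+sv-\mu+2U\langle n\rangle)f\big\rangle\lesssim1.$$

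Thus $\Delta_{\rm ch}N_0\lesssim1$, and only the first assertion of each part needs proof.

*Part (i).* Since $0<\sigma S<2$, we can choose $\delta$ and $\delta'>0$ with $\mathcal A_1\le\nu^{1-2\delta'}$. Put $T_1=\lceil\nu^{1-\delta'}\rceil$, $\rho=\lceil\nu^{C_2}\rceil+1$ and $T_2=\rho T_1$.

We use $2N_1T_1=2N_2T_2$ slots, reserving odd slots for steps $\pm R_1$ and even slots for steps $\pm R_2$. Step $k$ of $Y_i$ is performed in a uniformly chosen reserved slot of the $k$-th block of $2T_i$ slots. These routes join any two centers in the same total time.

Choose $r_0$ so large that the two worldlines have disjoint ranges in every short block not counted by $I$. A counted block has $2T_1$ slots, and $T_1$ of them are reserved for each direction. In a given reserved slot, both routes cross by $\pm R_i$ with probability at most $T_i^{-2}$. The slot choices are independent between blocks and between directions. Averaging over them in Eq. (15) and using Lemma 5 gives

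$$\mathcal C^{-1}\le\mathbb E\,e^{\lambda I},\qquad\lambda=2T_1\nu^{-1+o(1)}+\frac{\mathcal A_1}{T_1}+\frac{\mathcal A_2T_1}{T_2^2}\lesssim\nu^{-\delta'}.$$

Since $\Upsilon\lesssim1$, Lemma 6 yields $\mathcal C(c,c')\ge1-o(1)$ uniformly in $c$ and $c'$.

We average over both centers and use $e^{-\tau K}\le1$. This gives $\|L^{-2}\sum_c\Sigma_c\Psi\|\ge1-o(1)$. By Eq. (10),

$$\|(\tilde b_c^\dagger-\Sigma_c)\Psi\|\le\varphi_c^{-2}\|(n_c+1-\varphi_c^2)\Psi\|\lesssim\nu^{-1/2}.$$

The commutator of $L^{-2}\sum_c\tilde b_c$ with its adjoint tends to zero, so $\|L^{-2}\sum_c\tilde b_c\Psi\|\ge1-o(1)$.

Choose $c(u)$ covariantly under translations and let $\nu_\varphi=\sum_{\rm cell}\varphi_u^2$. Eqs. (7) and (10) imply

$$\Big\|\sum_u\varphi_ub_u\Psi-\nu_\varphi\sum_c\tilde b_c\Psi\Big\|\le\sum_u\varphi_u^2\|(\tilde b_u-\tilde b_{c(u)})\Psi\|\lesssim L^2\sqrt\nu.$$

The normalized orbital $\varphi/(L\sqrt{\nu_\varphi})$ therefore contains $N[1-o(1)]$ atoms.

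*Part (ii).* Let $Q$ be the component of the grid set $\{d(u,0)<S/2\}$ that contains the central puddle. It is an isolated well, and its translates are disjoint. Both ends of each bond in $\partial Q$ have $d(\cdot,\Gamma)\ge S/2-o(1)$.

Let $\mu$ lie in the middle third of the interval between the two energy differences of Lemma 3. By convexity, the isolated well then has $\nu$ atoms in its grand-canonical ground state, and all other sectors lie higher by $\gtrsim1/\nu$. The spectral representation gives $G_Q\lesssim\nu^2$ for large $\beta$.

Multiply the hopping on $\partial Q$ and its translates by $\vartheta\in[0,1]$. Integrate the equation of motion of $\langle b_u(\tau)b_z^\dagger\rangle$ over $\tau$, and drop the nonnegative term $U\langle(n_ub_u)(\tau)b_z^\dagger\rangle$. For every $\vartheta$, this gives

$$(-\nabla_h^2+sv-\mu)G(\cdot,z)\le\delta_z,$$

and the same inequality holds for $G_Q$.

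Put $\chi(u)=\sum_zG(u,z)$ and $\chi_*=\max_P\chi$. For $u\in P\cap Q$ and $(w,w')\in\partial Q$, Lemma 1(b) gives

$$G_Q(u,w)\lesssim\nu^{2-\sigma S/2},\qquad\chi(w')\lesssim\nu^{-\sigma S/2}\chi_*+1.$$

Summing Eq. (8) over $z$, we find

$$\chi_*\lesssim\nu^2+\nu^{2-\sigma S}\chi_*.$$

As $\sigma S>2$, the finite quantity $\chi_*$ stays bounded as $\beta\to\infty$, for every $\vartheta$.

At $\vartheta=0$, the ground state has $\nu$ atoms in each copy of $Q$ and none elsewhere, because $sv>\mu$ there. Suppose that the optimal atom number changes as $\vartheta$ increases. Then two sectors are degenerate at some $\vartheta>0$, and by convexity so are two adjacent sectors. Their ground states are positive, so $G(u,u)$ grows linearly in $\beta$. This contradicts the bound on $\chi_*$.

Hence $N=\nu L^2$ is optimal at $\vartheta=1$ throughout an interval of $\mu$ of length $\gtrsim1/\nu$. This length is a lower bound on $\Delta_{\rm ch}$. ∎

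### 4.2 The self-consistent cavity field

A steady state is a pair $(\theta,B)$ that is reproduced by the many-body ground state in the potential (2). We keep $\Omega$, $\kappa$ and $\Delta_{\rm eff}$ fixed, in line with the rescaling of $U_0$ in Ref. [1].

**Corollary.** Consider a sequence of steady states obeying Eq. (4) whose limit has $\theta>0$ and $m<4a_2$. For $\Lambda>0$, the limit satisfies

$$\theta=\frac1\Lambda\int_{\rm cell}(m-v)_+\cos x\cos y,\qquad B=\frac1\Lambda\int_{\rm cell}(m-v)_+\cos^2x.\tag{16}$$

For $\Lambda=0$, it has $\theta=B=1$. The states are SSF if $\sigma S<2$ and SMI if $\sigma S>2$. Such steady states exist for every $\Delta_{\rm eff}<-\Omega/2$ and all sufficiently small $\Lambda$.

*Proof.* Eq. (10) gives $|\langle n_u\rangle-\varphi_u^2|\lesssim\sqrt\nu$ in both phases. Eq. (16) now follows from Lemma 1(a), and the case $\Lambda=0$ from Lemma 1(b). The theorem identifies the phase.

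For existence, let $(\theta,B)$ range over $[\frac12,1]^2$, where $a_2$ is bounded below. For small $\Lambda$ the puddles are uniformly small, so $m<4a_2$ and the right-hand sides of Eq. (16) lie in $[\frac34,1]$. The many-body averages are continuous in $(\theta,B)$ and are at most one. They converge uniformly, because they converge along every sequence. For large $\nu$ they therefore map the square into itself, and Brouwer's theorem gives a fixed point. ∎

Eqs. (2), (5), (6) and (16) thus determine the boundary (1) in the plane of pump strength and detuning, without any many-body computation. At fixed $g\nu$ the recipe is explicit: set $\theta=B=1$ and $m=0$.

### 4.3 Comparison to the Wannier and four-well approaches

Let $S_0$ be the action (6) of the same lattice at $m=0$. Noninteracting Wannier functions give the hopping $t_W=e^{-\sqrt s[S_0+o(1)]}$ [19] and the repulsion $U_W=g\nu^{o(1)}$. The Bose-Hubbard criterion $U_W/t_W\approx11.6\,\nu$ [20], used for comparison in Ref. [1], then predicts a transition at $\sigma S_0=2$.

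For $\Lambda=0$, our theorem confirms this prediction at leading order. For $\Lambda>0$, the inequality $(v-m)_+\le(1-m/\max v)\,v$ gives $S<S_0$. Throughout the range

$$2/S_0<\sigma<2/S,$$

the Wannier criterion predicts an insulator, whereas the exact ground state is completely condensed. The shift has the direction seen numerically in Ref. [1], and it does not vanish in the thermodynamic limit.

For the balanced lossless lattice $a_1=a_2=1$, the action has a closed form. With $x_\pm=(x\pm y)/2$, we have $v=4(1-\cos^2x_+\cos^2x_-)\ge4\sin^2x_\pm$. The diagonal is therefore an optimal path, and

$$S=4\sqrt2\,\big[\mathrm E(k)-(1-k^2)\mathrm K(k)\big],\qquad k^2=1-m/4,$$

in terms of complete elliptic integrals. At $m=0$, the boundary is $E_p=E_{\rm rec}(\ln\nu)^2/8$. If the puddles fill half the barrier height, the critical pump is about $5.6$ times larger.

The theorem also covers lattices whose easiest links form only chains. This happens at large detuning, where $d(0,(2\pi,0))\le2\pi\sqrt{a_1+4a_2}$ is small while the action between chains stays of order one. The infinite system is then completely condensed until the links *along* the chains fail. This holds even when the Josephson energy between chains lies far below the charging energy. The mechanism uses the length of the chains, which a four-well cluster does not represent.

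## 5 Conclusions

We have determined the SSF–SMI boundary of the two-dimensional multiband cavity-boson system to leading order at large filling. Complete condensation and a Mott gap are proved on the two sides of one line, in the thermodynamic limit and with the self-consistent field. Interaction broadening enters through the Thomas-Fermi level in the tunneling action.

The result is asymptotic. We have not bounded the relative error in Eq. (1) at a given filling, so it does not replace the simulations of Ref. [1] at $\nu=25$. The subleading terms, the critical behavior, occupied secondary minima, the harmonic trap and heating by cavity fluctuations are not treated here.

## A One-body estimates

We prove Lemma 1. Estimates involving $\epsilon$ are first made at fixed $\epsilon$, which is then sent to zero slowly.

**(a)** Along a subsequence, $\mu_0/s\to m'\in[0,\infty]$. Subsolutions of the equation lie below $\varphi$ and positive supersolutions lie above it, as one sees at an extremum of their ratio.

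For finite $m'$, take any smooth periodic $\bar\rho>(m'-v)_+$. Then $\sqrt{s\bar\rho/U}$ is a supersolution for large $s$. On a small fixed square, take the lowest Dirichlet mode with height $\sqrt{s\rho_0/U}$. It is a subsolution if $\rho_0+v<m'$ on the square. Hence $U\varphi^2/s\to(m'-v)_+$ in the interior of the domain. The normalization $h^2\sum U\varphi^2/s\to\Lambda$ forces $m'=m$. Outside the puddles the upper bound alone gives uniform convergence.

**(b)** Mollify $(1-\epsilon)d(\cdot,\Gamma)$ to obtain a smooth periodic function $D$. We can arrange $D=d(\cdot,\Gamma)+O(\epsilon)$, and $|\nabla D|^2\le(1-\epsilon)(v-m)$ outside $P$. Since $h\sqrt s\to0$,

$$(-\nabla_h^2+sv-\mu)e^{-\sqrt sD}=s\big[v-m-|\nabla D|^2+o(1)\big]e^{-\sqrt sD}\ge0$$

outside $P$. There $sv-\mu\ge s\epsilon/2$, so the maximum principle applies. On $P$ we have $D=O(\sqrt\epsilon)$. Therefore $f\le e^{-\sqrt s[D-O(\sqrt\epsilon)]}\max_Pf+2C_0/(s\epsilon)$.

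**(c)** Traverse the curve at speed $2\sqrt s\,[(v-m)_++\epsilon_1]^{1/2}$, and then rest at its endpoint. This gives

$$\int\big[\tfrac14|\dot\gamma|^2+s(v-m)_+\big]d\tau\le\sqrt s\,[\mathcal S+O(\sqrt{\epsilon_1})+o(1)].$$

Divide $\tau_0$ into finitely many steps of length $\epsilon_2/\sqrt s$. In one step, the probability of a prescribed displacement $z=O(\epsilon_2)$ is $\nu^{o(1)}\exp(-\sqrt s|z|^2/4\epsilon_2)$. This is the usual moderate-deviation estimate, valid because the typical number of jumps greatly exceeds $|z|/h$.

By the exponential maximal inequality, straying farther than $C\epsilon_2$ in a step is much less likely than this when $C$ is large. Multiply the estimates for the steps, choosing first $\epsilon_1$ and then $\epsilon_2$ small. Finally, more than $40t\tau_0$ jumps have probability at most $e^{-4t\tau_0}$, which is negligible since $t\tau_0\gg\sqrt s$.

**(d)** The operator $\mathsf k=-\nabla_h^2+sv+U\varphi^2-\mu_0$ satisfies $\varphi=e^{-\tau_0\mathsf k}\varphi$. Its potential is $s(v-m)_++o(s)$. Applying (c) to curves inside a puddle shows that $\varphi\gtrsim\varphi_c$ on $P$.

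Starting from $u$, move to a neighbor with strictly larger $\varphi$ until a local maximum is reached. This takes $O(M)$ steps. At the local maximum $sv\le\mu_0$, so it lies in $P$. From there, continue to the center inside $P$, enlarged slightly if necessary.

## B Convexity and the cluster inequality

We prove Lemma 2. Divide $\beta$ into steps of length $\varepsilon$. Let $\mathsf A$ be the identity minus $\varepsilon$ times the one-body matrix of $H-\mu\hat N$. Its entries are nonnegative for small $\varepsilon$. Approximate one step by the second quantization of $\mathsf A$ times $\prod_u\gamma(n_u)$, where

$$\gamma(n)=\frac{n!}{J^n}\binom Jnq^{n(n-1)/2},\qquad q=e^{-\varepsilon U}.$$

The exact traces are recovered by taking $J\to\infty$ and then $\varepsilon\to0$. The repulsion dominates the sum over atom numbers by a Gaussian.

Laguerre's theorem [21] states that, for $0<q\le1$, multiplying the coefficient of $z^n$ in a real-rooted polynomial by $q^{n^2}$ preserves real-rootedness. Hence $\sum_n\gamma(n)z^n/n!=\prod_{j=1}^J(1+\lambda_jz)$ with $\lambda_j>0$. Equivalently,

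$$\gamma(b^\dagger b)=\sum_{I\subset\{1,\dots,J\}}\Big(\prod_{j\in I}\lambda_j\Big)(b^\dagger)^{|I|}|0\rangle\langle0|b^{|I|}.$$

Each atom thus passes through a distinct channel $j$.

For every site, time layer and channel, introduce an in-vertex and an out-vertex. Join them by an edge of weight one, which represents an unused channel. Join the out-vertex $(u,j)$ to each in-vertex at site $w$ in the next layer by an edge of weight $\lambda_j\mathsf A_{wu}$. By Wick's rule, the trace is the weighted sum over perfect matchings of this bipartite graph.

Inserting $b_z^\dagger$ adds a source, joined with weight one to the in-vertices at $z$ in one layer. Inserting $b_u$ adds a sink, joined with weights $\lambda_j$ to the out-vertices at $u$.

**Cluster inequality.** Superpose a red matching of the full graph, with source and sink, and a blue matching of the graph of $Q$, with neither. Follow the alternating path from the sink. Stop when it reaches the source, or just before it leaves $Q$. In the second case, it stops at an in-vertex at some $w\in Q$ whose red edge comes from a site $w'\notin Q$.

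Exchange the colors along the path, and delete the exiting edge if there is one. In the first case, the blue matching acquires both insertions. In the second case, the blue matching has the sink at $u$ and a source at $w$. The red matching keeps its source at $z$ and acquires a sink at $w'$. The product of weights is preserved up to a factor $\mathsf A_{ww'}\le\varepsilon t$.

Given the exiting edge, the operation can be reversed, so it is injective. Sum over the edges and layers, divide by the two partition functions, and integrate over the time of the sink. This gives Eq. (8).

**Convexity.** We use the standard argument for log-concavity of matchings [22]. Replace the trace by the expectation $Z_N$ in the positive vector $(\sum_ub_u^\dagger)^N|0\rangle/N!$. It counts matchings with $N$ uncovered in-vertices in the first layer and $N$ uncovered out-vertices in the last.

Superpose two matchings with $2N$ atoms in total. Each alternating path from the first to the last layer contributes $\pm1$ to the difference of their atom numbers. Other components contribute zero. If there are $2k$ such paths, they have $\binom{2k}{k+1}$ colorings with difference two and $\binom{2k}k$ colorings with difference zero, all of equal weight. Hence $Z_{N+1}Z_{N-1}\le Z_N^2$. Taking $\beta\to\infty$ last gives convexity of $E(N)$.

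## C Charging energy of one well

We prove Lemma 3. For real $n\in[\nu-1,\nu+1]$, let $\sqrt n\,\phi$ minimize the Gross-Pitaevskii energy on $Q$ at mass $n$, and call the minimum $\mathcal F(n)$. Put $\lambda=Un$ and $\mathsf k=-\nabla_h^2+sv+\lambda\phi^2-\mathcal F'(n)$.

Lemma 1(a) gives $\mathcal F'=s[m+o(1)]$. Eq. (7) shows that $\mathsf k$ has a gap $\gamma_0\gtrsim1$ above its zero mode $\phi$. The kinetic energy is convex in the density $\rho_u=n\phi_u^2$, and so is $\sum\rho_u^2-(\sum\rho_u)^2/|Q|$. Therefore

$$\mathcal F''\ge U/|Q|\gtrsim1/\nu.\tag{17}$$

For integer $n$, we use the excitation representation of Ref. [23]. Let $a_u$ be the part of $b_u$ orthogonal to $\phi$, and let $\mathcal N=\sum a_u^\dagger a_u$. Completing the square gives the exact identity $H=\mathcal F(n)-Un/2+\mathbb H$, with

$$\mathbb H=\sum a^\dagger\mathsf ka+\frac\lambda2\sum_uX_u^2,\qquad X_u=\phi_u\big(\sqrt{1-\mathcal N/n}\,a_u+\text{h.c.}\big)+\frac{a_u^\dagger a_u-\phi_u^2\mathcal N}{\sqrt n}.$$

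Let $\mathbb B$ be the quadratic operator obtained by replacing $X_u$ with $\phi_u(a_u+a_u^\dagger)$. Its squared frequencies are the eigenvalues of $\mathsf k^{1/2}(\mathsf k+2\lambda\phi^2)\mathsf k^{1/2}$ on $\phi^\perp$. Its gap is thus at least $\gamma_0$.

Both $\mathbb H$ and $\mathbb B$ are bounded below by $\gamma_0\mathcal N$ and have ground-state energy at most $\lambda/2$. They change $\mathcal N$ by at most two, with matrix blocks of norm $\lesssim\mathcal N+1$. In either ground state, with energy $e$, apply the identity $\langle f(\mathbb H-e)f\rangle=\frac12\langle[f,[\mathbb H,f]]\rangle$ or its analog for $\mathbb B$. For $f=(\mathcal N+1)^{p/2}$, it gives

$$\gamma_0\langle\mathcal N(\mathcal N+1)^p\rangle\lesssim\langle(\mathcal N+1)^p\rangle.$$

By induction, every fixed moment of $\mathcal N$ is $\lesssim1$. Compressing to $\mathcal N\le\ell=\nu^{1/10}$ therefore changes the ground-state energies by $O(\nu^{-3})$.

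The compression $\mathbb H_\ell$ is defined for real $n$. It differs in norm from that of $\mathbb B$ by $\lesssim\ell^{3/2}\nu^{-1/2}$. By the min-max principle, its gap is at least $\gamma_0/2$.

Differentiating the equation for $\phi$ and using the gap of $\mathsf k$ gives $\|\partial_\lambda^j\phi\|\lesssim1$ for $j=1,2$. Identify the spaces $\phi^\perp$ by the plane rotations that relate the vectors $\phi$. Since $\partial_n\lambda=U$, we obtain $\|\partial_n^j\mathbb H_\ell\|\lesssim\ell\nu^{-j}$.

First- and second-order perturbation theory now bound the derivatives of the lowest eigenvalue $e_\ell$:

$$|e_\ell'|\lesssim\ell/\nu,\qquad|e_\ell''|\lesssim\ell^2\nu^{-2}=\nu^{-9/5}.$$

At the three integers, $E_Q(n)=\mathcal F(n)-Un/2+e_\ell(n)+O(\nu^{-3})$. Together with Eq. (17), this proves the lemma.

## D Bounds on the slot operators

We prove Lemma 5. The kernel of $\mathcal M$ integrates $w(\omega'-\eta)\,w(\omega'-\eta')/w(\omega')$ over $\omega'$ and the two inserted paths.

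**Disjoint paths.** In cases (a) and (b), $\eta$ and $\eta'$ have no jump in common. We fix both paths and integrate over the remaining jumps.

A jump of $\eta$ appears in $\omega'$ and $\omega'-\eta'$, but not in $\omega'-\eta$. It contributes a ratio of amplitudes that is at most one, and it shifts the configuration injectively. It is therefore a contraction. The same holds for $\eta'$.

Between these jumps, let the paths sit at $u\ne u'$. The diagonal obeys

$$V(n'-e_u)+V(n'-e_{u'})-V(n')=V(n'-e_u-e_{u'}).$$

The amplitudes, being products of one-site factors, combine in the same way. The generator is thus $K\ge0$ in the variable $n'-e_u-e_{u'}$. This proves (a).

**A waiting path.** In case (b), the paths can coincide only at a center $c$. The generator $K_{cc}$ then has diagonal $2V(n'-e_c)-V(n')$. With $j=n'_c\ge1$, its jumps between $j$ and $j-1$ contain $(j-1)/\sqrt j$ in place of $\sqrt j$. We show that $K_{cc}\ge-\nu^{-1+o(1)}$.

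Let $\mathcal N_c$ be one plus the number of atoms on $c$ and its neighbors. By Eq. (11), $\mathcal N_c\lesssim K+\nu$. We consider two overlapping regions.

* For $j\ge\varphi_c^2/4$, use the variable $n'-2e_c$. The diagonal is that of $K$ minus $U$. The amplitudes differ from those of $K$ through $0\le(j-1)/\sqrt j-\sqrt{j-2}\le Cj^{-3/2}$. Hence $K_{cc}\ge K-U-\nu^{-2+o(1)}\mathcal N_c$.
* For $j\le\varphi_c^2/2$, use the variable $n'-e_c$. The amplitudes are no larger than those of $K$. The diagonal is lower by $4t+sv-\mu+U(j-1)\lesssim1$. Thus $K_{cc}\ge K-\nu^{o(1)}$ on nonnegative vectors. In this region Eq. (11) gives $K\gtrsim\nu$, because $\xi<1$.

Take nonnegative cutoffs $f_1(j)$ and $f_2(j)$ supported in these regions, with $f_1^2+f_2^2=1$ and slopes $O(\varphi_c^{-2})$. The localization error $K_{cc}-\sum_if_iK_{cc}f_i$ has entries $\frac12\sum_i[f_i(j)-f_i(j')]^2K_{cc}(n',n'')$. It is bounded by $\nu^{-2+o(1)}\mathcal N_c$.

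Apply these bounds to the nonnegative ground state of $K_{cc}$. The terms $\nu^{-2+o(1)}K$ are absorbed by $K$, and only $-\nu^{-1+o(1)}$ remains. This proves (b).

**Two crossings.** By the Cauchy–Schwarz inequality for nonnegative kernels, $\|\mathcal M_{12}\|^2\le\|\mathcal M_{11}\|\,\|\mathcal M_{22}\|$. It therefore suffices to treat two identical prescriptions, from $c$ to $c'=c+R$.

Let $p$ be the normalized weight of Lemma 1(c) around a nearly optimal curve. Its normalization is $\mathcal Z\gtrsim\nu^{-\sigma d(0,R)-\delta}$. Its paths stay in a fixed union $\mathcal B$ of cells.

Label the atoms in $\omega'$ by choosing, at every jump from $u$, one of the $n'_u$ atoms uniformly. Let $\pi(\eta)$ be the probability that a given atom starting at $c$ follows $\eta$. It is a product of factors $1/n'_u$ for the jumps of $\eta$, and $(n'_u-1)/n'_u$ for the other jumps out of its current site.

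The square roots in $w$ telescope to $\prod_{\rm jumps}n_u$ times $\prod_u\sqrt{n_u(\tau_0)!/n_u(0)!}$. If $\eta$ has $|\eta|$ jumps, this gives

$$\frac{w(\omega'-\eta)}{w(\omega')}=\frac{\pi(\eta)}{t^{|\eta|}e^{-4t\tau_0}}\sqrt{\frac{n'_c(0)}{n'_{c'}(\tau_0)}}\;\exp\int\big[sv_\eta-\mu+U(n'_\eta-1)\big]d\tau.$$

The denominator $t^{|\eta|}e^{-4t\tau_0}$ is the free-walk density, which cancels against $p$.

Let $\mathcal J(\omega')$ count the jumps across $\partial A_c$. Every atom that moves from $c$ to $c'$ uses such a jump, so $\sum_\eta\pi(\eta)\le\mathcal J(\omega')/n'_c(0)$.

Now evaluate $F/w$ at $\omega'=\omega+\eta$, as required by Eq. (14). Here $n'-1\le n$ at every site, and $\mathcal J(\omega')\le\mathcal J(\omega)+40t\tau_0$. Using Lemma 1(a), we obtain for $\zeta=\nu^{-\delta}/\Xi$

$$\frac Fw\lesssim\frac{\exp\big[\zeta\mathcal J(\omega)+\int Y\,d\tau\big]}{\zeta\mathcal Z\sqrt{(n_c(0)+1)(n_{c'}(\tau_0)+1)}}.$$

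Consequently,

$$\|\mathcal M\|\lesssim\frac1{\zeta\mathcal Z}\big\|(n_{c'}+1)^{-1/2}e^{-\tau_0\tilde K}(n_c+1)^{-1/2}\big\|,\qquad\tilde K=K-Y-(e^\zeta-1)t\sum_{(u,w)\in\partial A_c}(b_u^\dagger b_w+\text{h.c.}).$$

Eqs. (12) and (13) give $\tilde K\ge K/2-1$. The last bound in Eq. (11) then implies $\|(n_c+1)^{-1/2}e^{-\tau_0\tilde K/2}\|^2\lesssim\Xi/\nu$, and likewise at $c'$. Altogether,

$$\|\mathcal M\|\lesssim\nu^{2\xi-1+\sigma d(0,R)+2\delta}.$$

Choosing $\xi=(1-\sigma S)_++\delta$ proves (c).

## E Unpredictable routes

We prove Lemma 6 by a multiscale construction of the type introduced in Ref. [13].

For each $l\ge0$, take all tent functions of unit height and half-width $2^l$ that are centered at multiples of $2^l$ and supported in $[0,N_i]$. Multiply each by an independent uniform variable in $[-1,1]$ and by $2^l/[8(l+1)^2]$. Their sum $Z_i$ vanishes at both ends and has slope less than $1/2$. The path

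$$Y_i(k)=\lfloor ky_i/N_i+Z_i(k)\rfloor$$

therefore has the required endpoints and increments.

Let $k'<k$ and $r=\min(k-k',N_i-k)\ge2$. Choose $l$ with $2^l\le r/2<2^{l+1}$. The tent of this scale centered nearest to $k$ is supported in $(k',N_i)$ and has value at least $1/2$ at $k$. Condition on all other coefficients. Then $Y_i(k)$ lies within $r_0$ of a given value modulo $L$ with probability at most

$$\Pi(r)=C\frac{\ln^2(r+2)}{r+1}+\frac CL.$$

For bounded $r$, this holds trivially by enlarging $C$. The chosen coefficient does not affect the path at times up to $k'$.

Given $0\le k_1<\dots<k_j<N_1$, put $k_0=0$ and $r_n=\min(k_n-k_{n-1},N_1-k_n)$. Integrate out the chosen coefficients in reverse order of time, for both coordinates. The corresponding gaps in the second coordinate are at least $r_n/\rho-1$. All $j$ times are therefore counted by $I$ with probability at most $\prod_nC\,\Pi(r_n)\Pi(r_n/\rho)$.

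Summing successively over $k_j,\dots,k_1$ gives $\mathbb E\binom Ij\le\Upsilon^j$, because

$$\sum_{r=0}^{N_1}\Pi(r)\Pi(r/\rho)\le C\ln^3\rho+C\rho\ln^3(\rho L)/L.$$

The identity $e^{\lambda I}=\sum_j(e^\lambda-1)^j\binom Ij$ completes the proof.
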